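\documentclass[a4paper, 12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\DeclareMathOperator{\ex}{ex}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Collision-flat hashing and the multicolor\\ Ramsey numbers of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard passage from Tur\'an numbers to multicolor Ramsey numbers loses a logarithmic factor. We remove this loss for a class of bipartite graphs which contains all complete bipartite graphs, and we do so even if the colors must be taken from lists. If $H$ is a connected bipartite graph of diameter two or three, then $\ex(n,H)=\Theta(n^{2-\beta})$ if and only if the $k$-color Ramsey number of $H$ is $\Theta(k^{1/\beta})$. In this case, the list and degree Ramsey numbers of $H$ have the same order, and a question of Kang and Perarnau has a positive answer for $H$. In particular, the multicolor Ramsey problem for $K_{s,t}$ has the answer $\Theta(k^s)$ precisely if the K\H{o}v\'ari--S\'os--Tur\'an bound is tight. We determine the order of the list Ramsey numbers of $C_4$, $C_6$, $C_{10}$ and of $K_{s,t}$ for $t\geq9^{s+o(s)}$, closing a polylogarithmic gap left by Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o. Similar results hold for theta graphs and for complete $r$-partite hypergraphs. The colorings are built by concatenating a hash function with a single $H$-free graph and bounding collisions one color at a time, which has a parallel in the collision-flat universal hash functions of Wiese and Boche.
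\end{abstract}

\section{Introduction}

Let $H$ be a connected graph with at least two edges. An edge coloring of a graph $\Gamma$ is \textit{$H$-free} if no color class contains a copy of $H$. We write $\phi_H(\Gamma)$ for the least number of colors in such a coloring. We write $\phi^\ell_H(\Gamma)$ for the least $k$ such that, however a list of $k$ colors is attached to each edge, an $H$-free coloring can be chosen from the lists. These quantities give rise to
\begin{enumerate}[label=(R\arabic*)]
    \item the \textit{Ramsey number} $R(H,k)=\min\{n:\phi_H(K_n)>k\}$,
    \item the \textit{list Ramsey number} $R_\ell(H,k)=\min\{n:\phi^\ell_H(K_n)>k\}$, see \cite{ABKKS},
    \item the \textit{degree Ramsey number} $R_\Delta(H,k)$, which is the smallest maximum degree of a graph $\Gamma$ with $\phi_H(\Gamma)>k$, see \cite{BEL}.
\end{enumerate}
We are interested in their growth for a fixed bipartite $H$ as $k$ tends to infinity.

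Two further functions allow us to treat the three numbers together. Let $\ex(n,H)$ be the largest number of edges of an $H$-free graph on $n\geq2$ vertices, and set
\[
    \kappa_H(n)=\frac{\binom n2}{\ex(n,H)},\qquad
    \Phi_H(n)=\max\{\phi_H^\ell(\Gamma):\Gamma\text{ has maximum degree less than }n\}.
\]
Counting edges, coloring greedily and comparing the definitions gives the following.

\begin{lem}\label{lem:relations}
    \begin{enumerate}
        \item $\kappa_H(n)\leq\phi_H(K_n)\leq\Phi_H(n)\leq2n$.
        \item $R_\ell(H,k)\leq R(H,k)$ and $R_\Delta(H,k)\leq R(H,k)$.
        \item If $\Phi_H(n)\leq k$, then all three Ramsey numbers for $k$ colors are at least $n$.
    \end{enumerate}
\end{lem}

Our starting point is the question of whether the first inequality of the lemma is tight. Covering $K_n$ with random copies of an extremal graph shows that $\phi_H(K_n)=O(\kappa_H(n)\log n)$. Kang and Perarnau \cite{KP} asked for which $H$ one has
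\begin{equation}\label{eq:question}
    \phi_H(K_n)=O(\kappa_H(n)).
\end{equation}
The most prominent case is $H=K_{s,t}$, whose multicolor Ramsey numbers are the subject of a problem of Chung, Erd\H{o}s and Graham \cite{CG,CGbook}. The bound \eqref{eq:question} is known for $C_4$ \cite{CG,Irving}, for $K_{2,t}$ \cite{AFM}, for $K_{s,t}$ with $t>(s-1)!$ \cite{ARS}, and for $C_6$ and $C_{10}$ \cite{LL}. Each of these results rests on an algebraic decomposition of a complete or complete bipartite graph. The order of the degree Ramsey number was found in \cite{KP} for $C_4$ and in \cite{Tait} for $C_6$ and $C_{10}$.

For lists, an algebraic decomposition does not suffice. Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o \cite{ABKKS} proved that for bipartite $H$ and some $c=c(H)>0$,
\begin{equation}\label{eq:ABKKS}
    R(H,\lfloor ck/\log k\rfloor)\leq R_\ell(H,k)\leq R(H,k).
\end{equation}
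They also showed that the logarithm is really lost if the forbidden graph is a matching. To our knowledge, the order of $R_\ell(H,k)$ has not been determined for any bipartite graph containing a cycle, not even for $C_4$.

Our main result is Theorem \ref{thm:main}. It applies to all bipartite $H$ of diameter at most three, as well as to $C_8$ and $C_{10}$, and states that for $0<\beta\leq1$,
\[
    \ex(n,H)=\Theta(n^{2-\beta})\quad\Longleftrightarrow\quad R(H,k)=\Theta(k^{1/\beta}).
\]
If these conditions hold, then so does \eqref{eq:question}, and $R_\ell(H,k)$ and $R_\Delta(H,k)$ are $\Theta(k^{1/\beta})$ as well. Nothing needs to be known about the structure of the extremal graphs. For example, Bukh's graphs \cite{Bukh} now show that all three Ramsey numbers of $K_{s,t}$ are $\Theta(k^s)$ once $t$ is exponential in $s$. Without any assumption on the growth of $\ex(n,H)$, we obtain \eqref{eq:question} for infinitely many $n$. We do not settle \eqref{eq:question} for all bipartite graphs.

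The method has a parallel in the work of Wiese and Boche \cite{WB} on collision-flat universal hash functions. They regard a hash function as a mosaic of incidence structures, that is, as an edge coloring, and they bound its collisions separately in every value. They build mosaics from resolvable structures, generalizing \cite{GGP}, and by concatenation with a strongly universal hash function. An extremal graph need not be resolvable, but it can still be concatenated with a hash function. In Section \ref{sect:colorings}, we do this independently for every color. Collision-flatness then guarantees that a constant multiple of $\kappa_H(n)$ colors reduces \textit{every} degree by a constant factor. The remaining graph can be hashed into a smaller, and hence denser, extremal graph, so the costs of the successive rounds decay geometrically.

Several ingredients have appeared before. Mapping a graph at random into an extremal graph and discarding the colliding edges is due to Foucaud, Krivelevich and Perarnau \cite{FKP}. Perarnau and Reed \cite{PR} formulated this in terms of locally injective homomorphisms, and Spiro and Verstra\"ete \cite{SV} applied it to hypergraphs. Reducing the maximum degree in rounds is the strategy of \cite{KP}, where a decomposition of the complete graph is needed as an input. One random homomorphism per color was used by Fox, He, Luo and Xu \cite{FHLX} for list Ramsey numbers of non-bipartite graphs. Section \ref{sect:ramsey} contains the consequences of our construction, including those for powers of rooted graphs and for hypergraphs, and a closer comparison with earlier work. The necessary definitions are in Section \ref{sect:prelims}.

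\section{Preliminaries on mosaics and hypergraphs}\label{sect:prelims}

A function $f:\mc X\times\mc S\to\mc A$ colors the edges of the complete bipartite graph on $\mc X$ and $\mc S$. The family of its color classes is called a \textit{mosaic}. Following \cite{WB}, $f$ is \textit{$\varepsilon$-almost collision-flat universal} if for a uniformly random seed $s\in\mc S$, every $\alpha\in\mc A$ and all distinct $x,x'\in\mc X$,
\begin{equation}\label{eq:ACFU}
    \Pr[f(x,s)=\alpha]=\frac1{\abs{\mc A}},\qquad
    \Pr[f(x,s)=f(x',s)=\alpha]\leq\frac\varepsilon{\abs{\mc A}}.
\end{equation}
These conditions concern one value $\alpha$ at a time, so they remain meaningful if only a single member of a mosaic is available.

An \textit{$r$-graph} is a finite $r$-uniform hypergraph, where $r\geq2$. The \textit{degree} of a vertex and the \textit{codegree} of an $(r-1)$-set of vertices are the numbers of edges containing them. For graphs the two notions agree. Two distinct vertices have distance one if they lie in a common edge, and this defines distances and connectedness. From now on, $H$ is a connected $r$-graph with at least two edges. The definitions of $\phi_H$, $\phi_H^\ell$, $\ex$, $R$ and $R_\ell$ carry over, with the complete $r$-graph $K_n^{(r)}$ in place of $K_n$.

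A \textit{homomorphism} from $H$ to an $r$-graph $G$ is a map $\psi:V(H)\to V(G)$ which maps edges onto edges. It is \textit{locally injective} if $\psi(u)\neq\psi(u')$ whenever $T$ is an $(r-1)$-set and $T\cup\{u\}$ and $T\cup\{u'\}$ are distinct edges of $H$. We call $G$ \textit{strongly $H$-free} if there is no locally injective homomorphism from $H$ to $G$. The largest number of edges of a strongly $H$-free $r$-graph on $n$ vertices is denoted by $\ex^*(n,H)$. Clearly, $\ex^*(n,H)\leq\ex(n,H)$.

Let $K_{s_1,\dots,s_r}$ be the complete $r$-partite $r$-graph with classes of sizes $s_1\leq\dots\leq s_r$. We use the bound of K\H{o}v\'ari, S\'os and Tur\'an and of Erd\H{o}s \cite{Erdos} (see also \cite{MYZ}),
\begin{equation}\label{eq:KST}
    \ex(n,K_{s_1,\dots,s_r})=O\bigl(n^{r-1/(s_1\cdots s_{r-1})}\bigr).
\end{equation}
In particular, every bipartite graph $H$ satisfies $\ex(n,H)=O(n^{2-\delta})$ for some $\delta\in(0,1]$. We also recall that $\kappa_H$ is nondecreasing, by averaging over subsets of the vertex set.

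Finally, we need two probabilistic tools \cite{AS}. By the Chernoff bound, a binomial random variable with mean $\mu$ is less than $\mu/2$ with probability at most $\exp(-\mu/8)$. The local lemma concerns finitely many events, each of which has probability at most $P$ and is mutually independent of all but at most $D\geq1$ of the others. If $4PD\leq1$, then with positive probability none of them occurs. Logarithms are natural unless a base is given.

\section{Construction of colorings from templates}\label{sect:colorings}

An \textit{$(m,\rho,\varepsilon)$-template} for $H$ is an $r$-graph $G$ on $M\geq m$ vertices such that
\begin{enumerate}[label=(T\arabic*)]
    \item $G$ is strongly $H$-free,
    \item $r!\,\abs{E(G)}\geq\rho M^r$,
    \item all codegrees of $G$ are at most $\varepsilon M$.
\end{enumerate}
Summing the codegrees shows that $\rho\leq\varepsilon$. By adding $(2r-1)M$ isolated vertices, an $(m,\rho,\varepsilon)$-template becomes a $(2rm,(2r)^{-r}\rho,\varepsilon)$-template.

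\subsection{A single color}

Let $\Gamma$ be an $r$-graph and $h:V(\Gamma)\to V(G)$ a map into a template. We say that an edge $e$ of $\Gamma$ \textit{collides} if there are $u\in e$ and $u'\notin e$ such that $(e\setminus\{u\})\cup\{u'\}$ is an edge of $\Gamma$ and $h(u)=h(u')$. Let $\Gamma(h)$ consist of those edges $e$ which do not collide and satisfy $h(e)\in E(G)$.

\begin{lem}\label{lem:flat}
    Let all codegrees of $\Gamma$ be at most $d$, and let $G$ be a $(2rd,\rho,\varepsilon)$-template for $H$.
    \begin{enumerate}
        \item $\Gamma(h)$ is $H$-free for every $h$.
        \item If $h$ is uniformly random and $J$ is a set of at most $1/(2\varepsilon)$ edges of $\Gamma$ containing a common $(r-1)$-set $T$, then
        \[
            \Pr[J\cap\Gamma(h)\neq\emptyset]\geq\frac{\rho\abs J}4.
        \]
    \end{enumerate}
\end{lem}

\begin{proof}
    The restriction of $h$ to a copy of $H$ in $\Gamma(h)$ would be a homomorphism to $G$. It would be locally injective because no edge of the copy collides. This contradicts (T1) and proves the first claim.

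    Let $M=\abs{V(G)}$ and $\rho_0=r!\,\abs{E(G)}/M^r\geq\rho$. For distinct $e,e'\in J$,
    \begin{equation}\label{eq:flat}
        \Pr[h(e)\in E(G)]=\rho_0,\qquad
        \Pr[h(e)\in E(G),\ h(e')\in E(G)]\leq\varepsilon\rho_0.
    \end{equation}
    Indeed, condition on the values of $h$ on $e$ and assume that $h(e)\in E(G)$. The vertex of $e'\setminus T$ still has a uniformly random image, and by (T3), at most $\varepsilon M$ images complete $h(T)$ to an edge.

    Under the same conditioning, each of the at most $rd$ pairs $(u,u')$ which could make $e$ collide does so with probability $1/M$. Since $M\geq2rd$, it follows that $\Pr[e\in\Gamma(h)]\geq\rho_0/2$. By the Bonferroni inequality,
    \[
        \Pr[J\cap\Gamma(h)\neq\emptyset]
        \geq\frac{\rho_0\abs J}2-\binom{\abs J}2\varepsilon\rho_0
        \geq\frac{\rho_0\abs J}4.\qedhere
    \]
\end{proof}

Note that \eqref{eq:flat} is the one-value form of \eqref{eq:ACFU}. The function in question is the concatenation of $h$ with the edge indicator of $G$, its points are the edges through $T$, and its seed is $h$. The second condition prevents the edges through $T$ from being accepted or rejected all together.

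\subsection{A single round}

We now give every color its own seed.

\begin{lem}\label{lem:round}
    Let $n$ be sufficiently large in terms of $r$, and set $j=\lceil(\log n)^2\rceil$. Let $\Gamma$ be an $r$-graph with degrees at most $n^{r-1}$ and codegrees at most $d\leq n$. Assume that every edge $e$ has a list $L(e)$ of at least $\ell$ colors and that there exists a $(2rd,\rho,\varepsilon)$-template for $H$ with $j\leq1/(2\varepsilon)$.
    \begin{enumerate}
        \item Let $0<\lambda<1$. If $j\leq\lambda d/2$ and $\rho\ell\geq4+4\log(2/\lambda)$, then some of the edges can be colored from their lists, without a monochromatic $H$, in such a way that the uncolored edges form an $r$-graph with codegrees at most $\lambda d$.
        \item If $\rho\ell\geq24r\log n$, then $\Gamma$ has an $H$-free coloring from the lists.
    \end{enumerate}
\end{lem}

\begin{proof}
    For every color $c$, choose a uniformly random map $h_c$ from $V(\Gamma)$ to the vertex set of the template, independently of the others. Call an edge $e$ \textit{covered} if $e\in\Gamma(h_c)$ for some $c\in L(e)$, and give it one such color. By Lemma \ref{lem:flat}, no color class contains $H$.

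    Let $J$ be a set of at most $j$ edges through an $(r-1)$-set $T$, and put $J_c=\{e\in J:c\in L(e)\}$. Then $\sum_c\abs{J_c}\geq\ell\abs J$. Applying Lemma \ref{lem:flat} to each $J_c$ and using independence, we get
    \begin{equation}\label{eq:uncovered}
        \Pr[\text{no edge of }J\text{ is covered}]
        \leq\prod_c\left(1-\frac{\rho\abs{J_c}}4\right)
        \leq\exp\left(-\frac{\rho\ell\abs J}4\right).
    \end{equation}

    For the first claim, let $B_T$ be the event that more than $\lambda d$ edges through $T$ are uncovered. There are at most $d^j/j!$ sets of $j$ edges through $T$. If $B_T$ occurs, then at least $(\lambda d-j)^j/j!\geq(\lambda d/2)^j/j!$ of them are entirely uncovered. Markov's inequality and \eqref{eq:uncovered} yield
    \[
        \Pr[B_T]\leq\left(\frac2\lambda\right)^j\exp\left(-\frac{\rho\ell j}4\right)\leq\exp(-j)\leq n^{-\log n}.
    \]
    For the second claim, let $B_T$ instead be the event that some edge through $T$ is uncovered. Then \eqref{eq:uncovered} with $\abs J=1$ gives $\Pr[B_T]\leq n^{1-6r}$.

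    In both cases we only consider sets $T$ contained in an edge of $\Gamma$. The event $B_T$ is determined by the values $h_c(v)$ at vertices $v$ of distance at most two from $T$. It is therefore mutually independent of the events $B_{T'}$ for which $T'$ has distance more than four from $T$. Put $N=rn^{r-1}$. Every vertex has distance at most one from at most $N$ vertices and lies in at most $N$ of the sets $T'$. Hence at most $rN^5=r^6n^{5r-5}$ events are excluded. For large $n$, the local lemma shows that all $B_T$ can be avoided simultaneously.
\end{proof}

\subsection{Iteration}

Different rounds must not interfere with each other. We cannot simply split the set of all colors among the rounds, because $\Gamma$ may have arbitrarily many edges with unrelated lists. Instead, every vertex decides for itself in which round it uses a given color.

\begin{thm}\label{thm:transfer}
    For $r\geq2$ and $\beta,\gamma\in(0,1]$, there exist $C$ and $n_0$, depending only on $r,\beta,\gamma$, with the following property. Let $n\geq n_0$ be an integer and $p>0$. Assume that for every integer $m$ with $\sqrt n\leq m\leq n$, there is an $(m,p(n/m)^\beta,m^{-\gamma})$-template for $H$. Then every $r$-graph $\Gamma$ with codegrees at most $n$ and degrees at most $n^{r-1}$ satisfies
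    \[
        \phi_H^\ell(\Gamma)\leq\frac Cp.
    \]
\end{thm}

\begin{proof}
    The template for $m=n$ shows that $p\leq n^{-\gamma}$. Set
    \[
        \lambda=2^{-(r+1)/\beta},\qquad
        A=\max\{4+4\log(2/\lambda),\,24r\},\qquad
        I=\lceil\log_2\log n\rceil,
    \]
    so that $\log n\leq2^I\leq2\log n$. Let lists $L(e)$ of size $k=\lceil4(4r)^rA/p\rceil$ be given. It suffices to find an $H$-free coloring from these lists.

    For every vertex $v$ and color $c$, independently choose a label $\sigma(v,c)\in\{0,1,2,\dots\}$ which equals $i$ with probability $2^{-i-1}$. For $0\leq i\leq I$, define
    \[
        L_i(e)=\{c\in L(e):\sigma(v,c)=i\text{ for all }v\in e\},\qquad
        \ell_i=\frac k2\,2^{-r(i+1)}.
    \]
    The size of $L_i(e)$ is binomial with mean $2\ell_i\geq n^\gamma/(4\log n)^r$. By the Chernoff bound, the probability that $\abs{L_i(e)}<\ell_i$ for some $i\leq I$ is at most $\exp(-n^{\gamma/2})$ for large $n$. This event only involves the labels at the vertices of $e$, and $e$ meets at most $rn^{r-1}$ other edges. By the local lemma, we can fix the labels such that $\abs{L_i(e)}\geq\ell_i$ for all $e$ and all $i\leq I$.

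    Put $d_i=\lambda^in$. For large $n$,
    \[
        d_I\geq n(2\log n)^{-(r+1)/\beta}\geq\sqrt n.
    \]
    Thus $m_i=\lceil d_i\rceil$ satisfies $\sqrt n\leq m_i\leq\min\{n,2d_i\}$ for $i\leq I$, and $(n/m_i)^\beta\geq2^{(r+1)i}/2$. After adding isolated vertices to the template for $m_i$, we have a $(2rd_i,\rho_i,n^{-\gamma/2})$-template with
    \[
        \rho_i=\frac{2^{(r+1)i}p}{2(2r)^r},\qquad\text{so that}\qquad
        \rho_i\ell_i=\frac{2^ipk}{4(4r)^r}\geq2^iA.
    \]

    We color in rounds $i=0,\dots,I$, using the lists $L_i$ in round $i$. Before round $i$, the uncolored edges will have codegrees at most $d_i$. This is true for $i=0$. For $i<I$, the first part of Lemma \ref{lem:round} reduces the bound to $\lambda d_i=d_{i+1}$. Its conditions on $j$ are met for large $n$, since $\lambda d_i\geq\sqrt n$ and $\varepsilon=n^{-\gamma/2}$. In round $I$, we have $\rho_I\ell_I\geq24r\log n$, so the second part of the lemma colors all remaining edges.

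    Finally, fix a color $c$. An edge which received $c$ in round $i$ has only vertices $v$ with $\sigma(v,c)=i$. Hence the color class of $c$ is a vertex-disjoint union of $H$-free $r$-graphs, one for each round. As $H$ is connected, the whole class is $H$-free.
\end{proof}

\begin{rem}
    The constant $C$ does not depend on $H$. Connectedness was needed for the last step, and the results of \cite{ABKKS} on matchings show that it cannot be dropped in general.
\end{rem}

\section{Ramsey numbers and Tur\'an numbers}\label{sect:ramsey}

\subsection{General bipartite graphs}

In this and the next three subsections, $r=2$ and $H$ is bipartite. A single edge is strongly $H$-free, so we can define $\kappa_H^*(n)=\binom n2/\ex^*(n,H)$ for $n\geq2$. We first observe that for graphs, condition (T3) costs only a constant factor.

\begin{lem}\label{lem:split}
    There is a $\gamma\in(0,1]$ such that for all sufficiently large $m$, there exists an $(m,1/(18\kappa_H^*(m)),m^{-\gamma})$-template for $H$.
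\end{lem}

\begin{proof}
    Let $G$ be a strongly $H$-free graph with $m$ vertices and $E=\ex^*(m,H)$ edges, and put $D=\lceil E/m\rceil$. By \eqref{eq:KST}, we have $D\leq m^{1-\gamma}$ for some $\gamma=\gamma(H)>0$ and large $m$. Replace each vertex $v$ by $\max\{1,\lceil\deg(v)/D\rceil\}$ vertices, and distribute the edges at $v$ among them such that each receives at most $D$. The resulting graph $G'$ has $E$ edges and $M$ vertices, where $m\leq M\leq m+2E/D\leq3m$. Thus $2E/M^2\geq1/(18\kappa_H^*(m))$, and its degrees are at most $m^{-\gamma}M$.

    The natural map from $G'$ to $G$ is a locally injective homomorphism. A composition of locally injective graph homomorphisms is locally injective, so $G'$ is strongly $H$-free.
\end{proof}

\begin{thm}\label{thm:general}
    For every connected bipartite graph $H$ with at least two edges and every $\beta\in(0,1]$, there is a constant $C$ such that for all $n\geq2$,
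    \[
        \Phi_H(n)\leq C\max_{2\leq m\leq n}\left(\frac nm\right)^\beta\kappa_H^*(m).
    \]
\end{thm}

\begin{proof}
    Denote the maximum by $K$. For large $n$, Lemma \ref{lem:split} provides the templates required by Theorem \ref{thm:transfer} with $p=1/(18K)$. For the remaining $n$, use $\Phi_H(n)\leq2n$ and $K\geq1$.
\end{proof}

\subsection{Almost closed graphs}

Perarnau and Reed \cite{PR} call $H$ \textit{closed} if every $H$-free graph is strongly $H$-free. A weaker property is enough for us. We call $H$ \textit{almost closed} if $\ex^*(n,H)=\Omega(\ex(n,H))$.

\begin{lem}\label{lem:closed}
    Every connected bipartite graph of diameter two or three is almost closed, and so are $C_8$ and $C_{10}$.
\end{lem}

\begin{proof}
    Let $G$ be a bipartite $H$-free graph on $n$ vertices with at least $\ex(n,H)/2$ edges. A locally injective homomorphism from $H$ to $G$ cannot be injective, so it identifies two vertices. Their distance in $H$ is even because $G$ is bipartite, and it is not two by local injectivity. This is impossible if the diameter is at most three.

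    For the two cycles, we use a theorem of K\"uhn and Osthus \cite{KO}: every bipartite $C_{2j}$-free graph has a $C_4$-free subgraph containing at least a fraction $1/(j-1)$ of its edges. Replace $G$ by such a subgraph. Two identified vertices would have distance exactly four. A path of length four between them would be mapped to a closed walk $y_0y_1y_2y_3y_0$ with $y_0\neq y_2$ and $y_1\neq y_3$, which is a $4$-cycle.
\end{proof}

\begin{thm}\label{thm:main}
    Let $H$ be an almost closed connected bipartite graph with at least two edges, and let $0<\beta\leq1$.
    \begin{enumerate}
        \item We have $\ex(n,H)=\Omega(n^{2-\beta})$ if and only if $R(H,k)=\Omega(k^{1/\beta})$. In this case, $\Phi_H(n)=O(n^\beta)$, and $R_\ell(H,k)$ and $R_\Delta(H,k)$ are $\Omega(k^{1/\beta})$.
        \item We have $\ex(n,H)=\Theta(n^{2-\beta})$ if and only if $R(H,k)=\Theta(k^{1/\beta})$. In this case, $\kappa_H(n)$, $\phi_H(K_n)$ and $\Phi_H(n)$ are $\Theta(n^\beta)$, and $R_\ell(H,k)$ and $R_\Delta(H,k)$ are $\Theta(k^{1/\beta})$.
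        \item Whatever the growth of $\ex(n,H)$, there is a constant $C$ such that $\Phi_H(n)\leq C\kappa_H(n)$ for infinitely many $n$.
    \end{enumerate}
\end{thm}

\begin{proof}
    Since $H$ is almost closed, Theorem \ref{thm:general} holds with $\kappa_H$ in place of $\kappa_H^*$. Also, $\phi_H(K_n)\leq k$ if and only if $n<R(H,k)$. Hence $R(H,k)=\Omega(k^{1/\beta})$ is equivalent to $\phi_H(K_n)=O(n^\beta)$, and $R(H,k)=O(k^{1/\beta})$ is equivalent to $\phi_H(K_n)=\Omega(n^\beta)$.

    If $\kappa_H(n)=O(n^\beta)$, then Theorem \ref{thm:general} gives $\Phi_H(n)=O(n^\beta)$. Together with Lemma \ref{lem:relations}, this proves the first statement. It also shows that $\ex(n,H)=\Theta(n^{2-\beta})$ implies all other assertions of the second statement.

    Conversely, assume that $\phi_H(K_n)=\Theta(n^\beta)$. Then $\kappa_H(m)\leq Km^\beta$ for some constant $K$ and all $m\geq2$. Fix $n$ and write $\kappa_H(n)=\eta n^\beta$. As $\kappa_H$ is nondecreasing, every $m\leq n$ satisfies
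    \[
        \kappa_H(m)\leq\sqrt{\kappa_H(n)\cdot Km^\beta}
        =\sqrt{\eta K}\,n^\beta\left(\frac mn\right)^{\beta/2}.
    \]
    Theorem \ref{thm:general}, applied with the exponent $\beta/2$, yields $\phi_H(K_n)\leq C\sqrt{\eta K}\,n^\beta$. So $\eta$ is bounded below by a positive constant, and $\kappa_H(n)=\Theta(n^\beta)$.

    For the third statement, use \eqref{eq:KST} to choose $\beta'\in(0,1]$ such that $\kappa_H(n)/n^{\beta'}$ tends to infinity. Then infinitely many $n$ satisfy $\kappa_H(m)/m^{\beta'}\leq\kappa_H(n)/n^{\beta'}$ for all $2\leq m\leq n$. For these $n$, the maximum in Theorem \ref{thm:general} with exponent $\beta'$ equals $\kappa_H(n)$.
\end{proof}

\subsection{Examples}

\begin{exa}\label{ex:Kst}
    Let $2\leq s\leq t$. The graph $K_{s,t}$ has diameter two, so
    \[
        R(K_{s,t},k)=\Theta(k^s)\quad\Longleftrightarrow\quad\ex(n,K_{s,t})=\Theta(n^{2-1/s}).
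    \]
    The right-hand side holds if $t>(s-1)!$ by \cite{ARS}, and if $t>9^ss^{4s^{2/3}}$ by \cite[Theorem 1]{Bukh}. In both ranges,
    \[
        R(K_{s,t},k),\ R_\ell(K_{s,t},k),\ R_\Delta(K_{s,t},k)=\Theta(k^s).
    \]
    In particular, $R_\ell(C_4,k)=\Theta(k^2)$ and $R_\ell(K_{3,3},k)=\Theta(k^3)$. Any further improvement of the threshold for $t$ in the Tur\'an problem carries over at once.
\end{exa}

\begin{exa}
    For $j\in\{3,5\}$, it is known that $\ex(n,C_{2j})=\Theta(n^{1+1/j})$, see \cite{FS}. Thus $R_\ell(C_6,k)=\Theta(k^{3/2})$ and $R_\ell(C_{10},k)=\Theta(k^{5/4})$. For the $8$-cycle and the three-dimensional cube $Q_3$, the Tur\'an problems are open, and Theorem \ref{thm:main} shows that the Ramsey problems are equivalent to them. Namely, $R(C_8,k)=\Theta(k^{4/3})$ if and only if $\ex(n,C_8)=\Theta(n^{5/4})$, and $R(Q_3,k)=\Theta(k^{5/2})$ if and only if $\ex(n,Q_3)=\Theta(n^{8/5})$.
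\end{exa}

\subsection{Powers of rooted graphs}

Many graphs with a known Tur\'an exponent have large diameter and arise in the following way. Let $F$ be a connected bipartite graph whose vertex set is partitioned into a nonempty set $Z$ of \textit{roots} and a nonempty set $U$. The \textit{power} $F^t$ consists of $t$ copies of $F$ which agree on $Z$ and are otherwise disjoint. For $S\subseteq U$, let $e(S)$ be the number of edges meeting $S$, and put
\[
    \theta=\min_{\emptyset\neq S\subseteq U}\frac{e(S)}{\abs S}.
\]
Since $F$ is connected and has a root, $\theta\geq1$. We show that the random algebraic graphs of Bukh and Conlon \cite{BC} are strongly $F^t$-free for large $t$. For balanced rooted trees, an adaptation of their construction to random host graphs was given by Spiro \cite{Spiro}. The point is that locally injective maps do not decrease $\theta$.

\begin{lem}\label{lem:balanced}
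    Let $\psi$ be a locally injective homomorphism defined on $F$, and let $Y\subseteq\psi(U)\setminus\psi(Z)$. Then at least $\theta\abs Y$ edges of the image of $F$ meet $Y$.
\end{lem}

\begin{proof}
    Set $\omega(u)=1/\abs{\psi^{-1}(\psi(u))}$ if $\psi(u)\in Y$, and $\omega(u)=0$ otherwise. For $\tau>0$, the set $S_\tau=\{u:\omega(u)>\tau\}$ is contained in $U$. Therefore
    \[
        \sum_{uv\in E(F)}\max\{\omega(u),\omega(v)\}
        =\int_0^\infty e(S_\tau)\,d\tau
        \geq\theta\int_0^\infty\abs{S_\tau}\,d\tau
        =\theta\abs Y.
    \]
    Consider an image edge $xy$ meeting $Y$, where $x\in Y$ is an endpoint whose preimages have the larger weight. By local injectivity, at most $\abs{\psi^{-1}(x)}$ edges of $F$ are mapped onto $xy$. Together, they contribute at most one to the sum on the left. Edges whose image avoids $Y$ contribute nothing.
\end{proof}

\begin{prop}\label{prop:rooted}
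    If $t$ is sufficiently large in terms of $F$, then $\ex^*(n,F^t)=\Omega(n^{2-1/\theta})$.
\end{prop}

\begin{proof}
    Write $\theta=b/a$ with positive integers $a\leq b$, and set $z=b\abs Z+1$ and $D=z\abs{E(F)}$. For a large prime $q$, choose independent uniformly random polynomials $f_1,\dots,f_a$ over $\mbb F_q$ of degree at most $D$ in $2b$ variables. Let $G$ be the bipartite graph on two copies of $\mbb F_q^b$ in which $x$ and $y$ are adjacent if all $f_i(x,y)$ vanish. By interpolation, any $D$ potential edges are present independently, each with probability $q^{-a}$. By Chebyshev's inequality, $G$ has at least $q^{2b-a}/2$ edges with probability $1-o(1)$.

    For a map $g:Z\to V(G)$, let $X_g$ be the set of locally injective homomorphisms from $F$ to $G$ which extend $g$. The moment $\mbb E\abs{X_g}^z$ is a sum over $z$-tuples $(\psi_1,\dots,\psi_z)$ of locally injective homomorphisms into the complete bipartite graph which extend $g$. Suppose that the union of their images has $w$ vertices outside $g(Z)$. Apply Lemma \ref{lem:balanced} to each $\psi_i$, with $Y$ the set of those of the $w$ vertices which first appear in its image. The edges obtained for different $i$ are distinct, so the union has at least $\theta w$ edges. It is thus contained in $G$ with probability at most $q^{-a\theta w}=q^{-bw}$. There are $O(q^{bw})$ tuples with a given $w$, whence $\mbb E\abs{X_g}^z=O(1)$. By Markov's inequality and a union bound over the $O(q^{b\abs Z})$ maps $g$, with probability $1-O(1/q)$ all $X_g$ have fewer than $q/2$ elements.

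    We now use \cite[Lemma 2.7]{BC}. It states that if $W$ and $W'$ are affine varieties defined over $\mbb F_q$ whose ambient dimension, number of defining polynomials and degrees are bounded by a constant, then for large $q$, the size of $W(\mbb F_q)\setminus W'(\mbb F_q)$ is either at least $q/2$ or at most a constant $c$ depending only on that bound. Every nonempty $X_g$ has this form. Indeed, $g$ determines the side to which each vertex of $F$ is mapped. The variety $W$ is given by the edge equations, and $W'$ is the union of the affine subspaces $\psi(u)=\psi(u')$ over all pairs of distinct vertices $u,u'$ with a common neighbor.

    Hence there is a graph $G$ with $2q^b$ vertices and at least $q^{2b-a}/2$ edges for which $\abs{X_g}\leq c$ for all $g$. A locally injective homomorphism from $F^t$ to $G$ restricts to $t$ elements of a single $X_g$. They are distinct, because some root has a neighbor in $U$, and the $t$ copies of this neighbor have distinct images. So $G$ is strongly $F^t$-free for $t>c$. Bertrand's postulate and the addition of isolated vertices give the bound for all large $n$.
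\end{proof}

Together with Theorem \ref{thm:general} and Lemma \ref{lem:relations}, this has the following consequence.

\begin{cor}
    For sufficiently large $t$, we have $\Phi_{F^t}(n)=O(n^{1/\theta})$. If in addition $\ex(n,F^t)=O(n^{2-1/\theta})$, then $F^t$ satisfies \eqref{eq:question}, and its three Ramsey numbers are $\Theta(k^\theta)$.
\end{cor}

The additional hypothesis holds if $F$ is a path of length $j\geq2$ rooted at its ends \cite{FaS}. Here $F^t$ is a theta graph and $\theta=j/(j-1)$. It also holds if $F^t$ is the $1$-subdivision of $K_{s,t}$, where $\theta=2s/(s+1)$ \cite{CJL}. Bounds of this type are central to the work on rational Tur\'an exponents, for which we refer to \cite{CJJ}.

\subsection{Complete $r$-partite hypergraphs}

For $r\geq3$, splitting vertices as in Lemma \ref{lem:split} does not bound the codegrees at constant cost. For complete $r$-partite $r$-graphs, however, (T3) follows from \eqref{eq:KST}.

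\begin{thm}
    Let $r\geq3$ and $2\leq s_1\leq\dots\leq s_r$, set $K=K_{s_1,\dots,s_r}$, and let $0<\beta<1/(s_1\cdots s_{r-2})$. Then the following are equivalent:
    \[
        \ex(n,K)=\Omega(n^{r-\beta}),\qquad
        R(K,k)=\Omega(k^{1/\beta}),\qquad
        R_\ell(K,k)=\Omega(k^{1/\beta}).
    \]
\end{thm}

\begin{proof}
    The third statement implies the second since $R_\ell\leq R$. The second implies the first by passing to a largest color class. Assume the first, and let $G$ be a $K$-free $r$-graph with $m$ vertices and $\Omega(m^{r-\beta})$ edges. Two vertices of $K$ from different classes lie in a common edge, and two vertices from the same class extend a common $(r-1)$-set. So every locally injective homomorphism defined on $K$ is injective, and $G$ is strongly $K$-free.

    Put $\beta'=1/(s_1\cdots s_{r-2})$ and $\gamma=(\beta'-\beta)/s_r$. For any set $S$ of $s_r$ vertices, the $(r-1)$-sets $T$ with $T\cup\{v\}\in E(G)$ for all $v\in S$ form a $K_{s_1,\dots,s_{r-1}}$-free $(r-1)$-graph. Writing $d(T)$ for the codegree, we obtain from \eqref{eq:KST} that
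    \[
        \sum_T\binom{d(T)}{s_r}=O\bigl(m^{s_r+r-1-\beta'}\bigr).
    \]
    If $d(T)>m^{1-\gamma}$, then $\binom{d(T)}{s_r}=\Omega\bigl(d(T)m^{(1-\gamma)(s_r-1)}\bigr)$. The number of edges containing such a set $T$ is therefore
    \[
        O\bigl(m^{r-\beta'+\gamma(s_r-1)}\bigr)=o(m^{r-\beta}).
    \]
    Deleting them leaves an $(m,cm^{-\beta},m^{-\gamma})$-template for some constant $c>0$ and all large $m$. Theorem \ref{thm:transfer} with $p=cn^{-\beta}$ gives $\phi_K^\ell(K_n^{(r)})=O(n^\beta)$, which is the third statement.
\end{proof}

The theorem includes the optimal value $\beta=1/(s_1\cdots s_{r-1})$. Ma, Yuan and Zhang \cite{MYZ} proved that \eqref{eq:KST} is tight if $s_r$ is sufficiently large in terms of the other class sizes. In this case, $R(K,k)$ and $R_\ell(K,k)$ are both $\Theta(k^{s_1\cdots s_{r-1}})$. Similarly, the bound $\ex(n,K_{2,2,2})=\Omega(n^{8/3})$ of \cite{KKM} gives $R_\ell(K_{2,2,2},k)=\Omega(k^3)$.

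\subsection{Comparison with earlier bounds}

Table \ref{table} collects the main cases. Its entries with a logarithm come from \eqref{eq:ABKKS} or from random covering.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
    $H$ & $R$, earlier & $R_\ell$, earlier & $R$, $R_\ell$ and $R_\Delta$, here\\
    \hline
    $K_{s,t}$, $t>(s-1)!$ & $k^s$ & $(k/\log k)^s$ & $\Theta(k^s)$\\
    $K_{s,t}$, $9^ss^{4s^{2/3}}<t\leq(s-1)!$ & $(k/\log k)^s$ & $(k/\log k)^s$ & $\Theta(k^s)$\\
    $C_{2j}$, $j\in\{3,5\}$ & $k^{j/(j-1)}$ & $(k/\log k)^{j/(j-1)}$ & $\Theta(k^{j/(j-1)})$
\end{tabular}
\caption{The best earlier lower bounds known to us, up to constant factors, and the orders determined in this paper.}
\label{table}
\end{table}

The closest earlier result is that of Perarnau and Reed \cite{PR}. For closed $H$, they find in every $d$-regular graph one spanning $H$-free subgraph of minimum degree $\Omega(\ex(d,H)/d)$. For closed graphs and without lists, this offers a second route to the lower bounds in Theorem \ref{thm:main}: one repeatedly embeds the uncolored graph into a regular graph of the same maximum degree and removes such a subgraph. We have not found this deduction in the literature. It does not apply to hypergraphs, and it does not apply to lists, since it gives no control over which edges a particular color is used on.

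\section{Open questions}

The question of Kang and Perarnau remains open for general bipartite graphs. Among the even cycles, the first one not covered by Lemma \ref{lem:closed} is $C_{12}$. A locally injective homomorphism can map it onto two $6$-cycles with a common vertex, and we do not know how to exclude this configuration at constant cost. \textit{Is every even cycle almost closed?}

For complete bipartite graphs whose Tur\'an number is not known to obey a power law, we have proved \eqref{eq:question} only for infinitely many $n$. By Theorem \ref{thm:general}, it would follow for all $n$ if there were an integer $B$ with $\kappa_{K_{s,t}}(Bn)\geq2\kappa_{K_{s,t}}(n)$ for all large $n$.

Finally, discarding the colliding edges costs a constant factor in every round, so our method does not give asymptotic formulas. It would be interesting to know whether $R_\ell(C_4,k)/R(C_4,k)$ tends to one.

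\end{document}
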